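# An elementary proof of the coprimality theorem for consecutive polynomial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanna and Szikszai proved that a quadratic or cubic polynomial has, for every large $k$, infinitely many blocks of $k$ consecutive values none of which is coprime to all the others. We give a short proof that treats all nonconstant polynomials at once. It uses only Chebyshev's bounds for $\pi(x)$ and basic facts about algebraic integers.

## 1. Introduction

Let $f\in\mathbb Z[X]$. Call a block $f(n+1),\dots,f(n+k)$, with $n\ge0$, *linked* if none of its terms is coprime to all the others. Let $G_f\ge 2$ be the least integer, if there is one, such that a linked block of length $k$ exists for every $k\ge G_f$.

**Theorem.** *Let $f\in\mathbb Z[X]$ be nonconstant. Then $G_f$ exists, and for every $k\ge G_f$ there are infinitely many $n\ge 0$ such that $f(n+1),\dots,f(n+k)$ is linked.*

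### Previous results

For $f(X)=X$, the existence of $G_f$ is due to Erdős [2], and Pillai [7] and Brauer [1] showed that $G_f=17$. Evans [3] treated linear polynomials. Beyond degree one, I know of two proofs.

Sanna and Szikszai [9] proved the theorem in degrees 2 and 3. They use Stickelberger's parity theorem, the possible Galois groups of $f$, the Frobenius and effective Chebotarev density theorems, and an asymptotic formula for the $p$-adic valuation of a product of polynomial values. For reducible $f$ they invoke Evans's theorem.

Ford, Konyagin, Maynard, Pomerance and Tao [5, Corollary 3] proved it in all degrees. They deduce it from their theorem on long gaps in sieved sets, which has a long probabilistic proof using hypergraph covering. Checking its hypotheses requires the prime ideal theorem and Chebotarev's theorem.

Ford and Gabdullin [4] refined that method to find longer strings of composite values. Radomskii [8] found still longer strings, but his auxiliary primes each divide at most one term of the string, so they do not link terms.

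### What is new

The statement is known; the contribution is the proof. It uses none of the theorems just listed, and it has no cases according to degree, reducibility or Galois group. Its only inputs are Chebyshev's elementary estimate
$$\pi(x)\asymp x/\log x\qquad(x\ge2)$$
and textbook facts about algebraic integers, up to unique factorization of ideals.

As in [9], we use a supply of primes modulo which $f$ has two nearby zeros. Two observations remove the machinery.

1. **One difference of roots suffices.** The difference of two extreme roots of $f$ determines both roots. This gives nearby zeros modulo primes in every degree (Lemma 1).
2. **The supply need not be large.** The main work in [9] is to produce $\gg k$ such primes. We show instead that, whatever their number $w$ is, at most half of them suffice to link all but $O(w)$ terms. This follows from one partial fraction identity (Lemma 2).

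The use of root differences, and Steps 2 and 3 below, follow [9]. The three-step covering pattern is that of the Westzynthius–Erdős–Rankin construction of prime gaps. Lemma 1 adapts the usual proof of the primitive element theorem. The norm computation in Lemma 2 appears in Hong, Luo, Qian and Wang [6, Lemma 3.1]; we add the observation that the norm is divisible by $B^d$. Lemma 3 is classical. All three lemmas are proved in full.

## 2. Three lemmas

Fix a nonconstant $f\in\mathbb Z[X]$. The letter $p$ denotes a prime, and implied constants depend only on $f$.

**Lemma 1.** *There is a polynomial $g\in\mathbb Z[X]$, irreducible over $\mathbb Q$, with the following property for all $p$ outside a finite set of exceptional primes. If $r\in\mathbb Z$ and $p\mid g(r)$, then*
$$f(z)\equiv f(z+r)\equiv0\pmod p\quad\text{for some }z\in\mathbb Z.$$

*Proof.* Order $\mathbb C$ lexicographically, by real part and then by imaginary part. This order is compatible with addition. Let $\alpha$ be the largest root of $f$ and $\beta$ the smallest (possibly $\alpha=\beta$). Put $\gamma=\alpha-\beta$, and let $g\in\mathbb Z[X]$ be irreducible over $\mathbb Q$ with $g(\gamma)=0$.

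If $t$ and $t+\gamma$ are both roots of $f$, then $t\ge\beta$ and $t+\gamma\le\alpha$, so $t=\beta$. Hence the monic gcd of $f(X)$ and $f(X+\gamma)$ is $(X-\beta)^m$ for some $m\geq 1$. Its coefficients, including $-m\beta$, lie in $\mathbb Q(\gamma)$. Thus $\beta=H(\gamma)$ for some $H\in\mathbb Q[X]$.

Both $f(H(X))$ and $f(H(X)+X)$ vanish at $\gamma$, so
$$f(H(X))=g(X)U(X),\qquad f(H(X)+X)=g(X)V(X)$$
with $U,V\in\mathbb Q[X]$. If $p$ divides no denominator in $H,U,V$, reduce these identities modulo $p$ and take $z\equiv H(r)$. ∎

Let $g$ have degree $d$ and leading coefficient $a$. Fix an integer $c$ with $c\ge1+|\gamma'|$ for every root $\gamma'$ of $g$.

**Lemma 2.** *Let $N\ge1$ and $L=\operatorname{lcm}\big(g(c),g(c+1),\dots,g(c+N)\big)$. If $B\geq 1$ divides $N!$ and is coprime to $L$, then $B\le L$.*

*Proof.* For an integer $r\ge c$, the number $1/(r-\gamma)$ is a root of $X^dg(r-1/X)\in\mathbb Z[X]$, whose leading coefficient is $g(r)$. So $g(r)/(r-\gamma)$ is an algebraic integer. By partial fractions,
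$$\xi=\frac{L\cdot N!}{\prod_{j=0}^N(c+j-\gamma)}=\sum_{j=0}^N(-1)^j\binom Nj\frac{L}{c+j-\gamma}$$
is therefore an algebraic integer. Its norm from $\mathbb Q(\gamma)$ to $\mathbb Q$ is the nonzero integer
$$\frac{(L\cdot N!)^d\,a^{N+1}}{g(c)g(c+1)\cdots g(c+N)}.$$
This is a multiple of $B^d$, since $B^d$ divides the numerator and is coprime to the denominator. On the other hand, $|c+j-\gamma'|\ge j+1$ for every root $\gamma'$ of $g$, so every conjugate of $\xi$ has modulus at most $L$. Hence $B^d\le L^d$. ∎

Let $\mathcal P$ be the set of primes modulo which $f$ has a root.

**Lemma 3.** $\sum_{p\in\mathcal P}1/p=\infty$.

*Proof.* Let $\mathcal O$ be the ring of integers of $\mathbb Q(\beta)$, let $e=[\mathbb Q(\beta):\mathbb Q]$, and write $\|\mathfrak a\|$ for the norm of a nonzero ideal. For large $M$ there are $\gg M^e$ elements $u\in\mathcal O$ whose conjugates all have modulus less than $M$: take integer combinations of a fixed integral basis, with coefficients bounded by a small constant times $M$.

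The ideals $(3M+u)$ have norms strictly between $(2M)^e$ and $(4M)^e$. They are distinct, for if $(3M+u)=(3M+v)$, then $(v-u)/(3M+u)$ is an algebraic integer whose norm has modulus less than $1$, so $u=v$. Their reciprocal norms thus have sum $\gg1$. Letting $M$ run over powers of $2$ gives $\sum_{\mathfrak a}1/\|\mathfrak a\|=\infty$.

By the Euler product, $\sum_{\mathfrak p}1/\|\mathfrak p\|=\infty$ over prime ideals. At most $e$ prime ideals lie over each $p$, so those of norm at least $p^2$ contribute a finite amount. Hence $\sum1/p$ diverges over the primes $p$ for which some $\mathcal O/\mathfrak p$ is $\mathbb F_p$. If such a $p$ does not divide the leading coefficient of $f$, then $\beta$ reduces modulo $\mathfrak p$ to a root of $f$ in $\mathbb F_p$. ∎

## 3. Proof of the theorem

One linked block gives infinitely many of the same length. Indeed, choose for each term a prime that it shares with another term, and increase $n$ by multiples of the product of these primes. So it suffices to find one linked block of each sufficiently large length $k$.

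Put $N=\lfloor k/2\rfloor-c$. Let $L$ be as in Lemma 2, and let $w$ be the number of distinct primes dividing $L$. Let $I$ be a set of $k$ consecutive integers containing $-N,\dots,N$.

### Two ways to use a prime

Say that a congruence on an integer $x$ modulo $p$ *covers* $h\in I$ if it forces $p$ to divide both $f(x+h)$ and $f(x+h')$ for some $h'\in I\setminus\{h\}$. We shall cover all of $I$ by congruences modulo distinct primes. The Chinese remainder theorem then gives arbitrarily large $x$ for which the block $(f(x+h))_{h\in I}$ is linked.

If $h\in I$ and $1\le r\le k/2$, then at least one of $h\pm r$ lies in $I$. This gives two moves.

**(i)** *A prime $p\in\mathcal P$ with $p\le k/2$ can cover all elements of $I$ in any one residue class modulo $p$.* For $h$ in the class, make $x+h$ a root of $f$ modulo $p$, and take $h'=h\pm p$.

**(ii)** *A non-exceptional prime $p\mid L$ can cover any one element $h\in I$.* We have $p\mid g(r)$ for some $1\le r\le k/2$. Take $z$ from Lemma 1. If $h+r\in I$, impose $x+h\equiv z \pmod p$. Otherwise impose $x+h-r\equiv z\pmod p$.

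Lemma 1 also shows that every non-exceptional prime dividing $L$ lies in $\mathcal P$.

### The key count

Let $b(h)$ be the largest divisor of $h$ coprime to $L$. Every prime power dividing $L$ divides one of $g(c),\dots,g(c+N)$, so it is at most $N^{d+1}$ when $k$ is large. Lemma 2 gives
$$b(1)b(2)\cdots b(N)\le L\le N^{(d+1)w}.$$
Therefore, with $A=2d+2$,
$$\#\{1\le h\le N:\ b(h)>\sqrt N\}\le Aw.\tag{1}$$

Every prime in $(\sqrt N,N]$ either divides $L$ or is counted in (1). Thus $\pi(N)\le\sqrt N+(A+1)w$. By Chebyshev's estimate there is an $\varepsilon\in(0,1)$, depending only on $f$, such that for all large $k$,
$$w\gg N/\log N\qquad\text{and}\qquad \pi(\varepsilon N)\le w/2.\tag{2}$$

Put $C=2A+2/\varepsilon+1$. By Lemma 3 we can fix an integer $y$, independent of $k$ and larger than every exceptional prime, such that
$$\prod_{p\in\mathcal P,\ p\le y}\Big(1-\frac1p\Big)\le\frac1{2C}.\tag{3}$$
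Take $k$ large enough that $y<\varepsilon N$. Note that $\varepsilon N<k/2$.

### The covering

**Step 1: the primes $p\mid L$ with $y<p\le\varepsilon N$.** By move (i), let each of these primes cover its multiples in $I$. An integer $h\in[1,N]$ divisible by none of them is of one of three kinds.

- It has $b(h)>\sqrt N$. By (1), there are at most $Aw$ such $h$.
- It is divisible by a prime $p\mid L$ with $p>\varepsilon N$. There are at most $w/\varepsilon$ such $h$.
- It has $b(h)\le\sqrt N$, and $h/b(h)$ has no prime factor above $y$. There are at most $\sqrt N(1+\log_2N)^y$ such $h$, since each exponent in $h/b(h)$ is at most $\log_2N$.

The same count applies to $[-N,-1]$, and $I$ has $k-2N\le2c+1$ further elements. So the number of elements left uncovered is at most
$$2Aw+2w/\varepsilon+2\sqrt N(1+\log_2N)^y+2c+1.$$
For large $k$ this is at most $Cw$, because $y$ is fixed and $w\gg N/\log N$.

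**Step 2: the primes $p\in\mathcal P$ with $p\le y$.** Take these primes in turn. Some residue class modulo $p$ contains at least a fraction $1/p$ of the elements still uncovered; cover it by move (i). By (3), at most $w/2$ elements remain at the end.

**Step 3: the primes $p\mid L$ with $p>\varepsilon N$.** By (2) there are at least $w/2$ of these, and none is exceptional. Assign a different one to each remaining element, and cover that element by move (ii).

The three steps use disjoint sets of primes and cover all of $I$. This proves the theorem. ∎

**Remark.** The construction can avoid any fixed finite set of primes: omit them from (3) and from Step 2, and take $y$ larger than all of them. If $f\in\mathbb Q[X]$ is nonconstant and integer-valued, choose $D\geq1$ with $Df\in\mathbb Z[X]$, and apply the construction to $Df$ while avoiding the primes dividing $D$. The theorem then follows for $f$, which is the full statement of [5, Corollary 3].

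## References

1. A. Brauer, *On a property of $k$ consecutive integers*, Bull. Amer. Math. Soc. 47 (1941), 328–331.
2. P. Erdős, *On the difference of consecutive primes*, Quart. J. Math. Oxford 6 (1935), 124–128.
3. R. Evans, *On $N$ consecutive integers in an arithmetic progression*, Acta Sci. Math. (Szeged) 33 (1972), 295–296.
4. K. Ford and M. R. Gabdullin, *Long strings of consecutive composite values of polynomials*, arXiv:2310.20449.
5. K. Ford, S. Konyagin, J. Maynard, C. Pomerance and T. Tao, *Long gaps in sieved sets*, J. Eur. Math. Soc. 23 (2021), 667–700. Numbering follows the corrected version, arXiv:1802.07604.
6. S. Hong, Y. Luo, G. Qian and C. Wang, *Uniform lower bound for the least common multiple of a polynomial sequence*, arXiv:1308.6458.
7. S. S. Pillai, *On $m$ consecutive integers, I*, Proc. Indian Acad. Sci. Sect. A 11 (1940), 6–12.
8. A. Radomskii, *Long intervals of consecutive composite values of polynomials*, arXiv:2610.10762.
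9. C. Sanna and M. Szikszai, *A coprimality condition on consecutive values of polynomials*, Bull. London Math. Soc. 49 (2017), 908–915; arXiv:1704.01738.
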